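\documentclass[conference]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\KS}{\mathsf{KS}}
\newcommand{\KSp}{\mathsf{KS}^{+}}
\newcommand{\SKS}{\mathsf{SKS}}
\newcommand{\eKS}{\mathsf{eKS}}
\newcommand{\sKS}{\mathsf{sKS}}
\newcommand{\eSKS}{\mathsf{eSKS}}
\newcommand{\sSKS}{\mathsf{sSKS}}
\newcommand{\EF}{\mathsf{EF}}
\newcommand{\X}{\mathsf{X}}
\newcommand{\Y}{\mathsf{Y}}
\newcommand{\aid}{\mathsf{ai}{\downarrow}}
\newcommand{\aiu}{\mathsf{ai}{\uparrow}}
\newcommand{\awd}{\mathsf{aw}{\downarrow}}
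\newcommand{\awu}{\mathsf{aw}{\uparrow}}
\newcommand{\acd}{\mathsf{ac}{\downarrow}}
\newcommand{\acu}{\mathsf{ac}{\uparrow}}
\newcommand{\ext}{\mathsf{ext}{\downarrow}}
\newcommand{\sub}{\mathsf{sub}}
\newcommand{\Clq}{\mathrm{Clq}}
\newcommand{\Col}{\mathrm{Col}}
\newcommand{\PHP}{\mathrm{PHP}}
\newcommand{\Fluke}{\mathrm{Fluke}}
\newcommand{\Miss}{\mathrm{Miss}}
\newcommand{\Hit}{\mathrm{Hit}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\size}{\operatorname{size}}
\newcommand{\ol}{\overline}
\newcommand{\der}{\Rightarrow}

\begin{document}

\title{Cut-Free Extension Does Not Simulate\\ Extended Frege, Unless Frege Does}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Cut and extension (or substitution) are the two classical means of making propositional proofs short. In deep inference each can be used without the other, and it has remained open whether the cut-free systems with extension or substitution are as strong as extended Frege.

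We show that they are not, unless Frege itself simulates extended Frege. The proof is a lifting theorem. Every tautology $T$ is mapped to a tautology $T^\sharp$ that is no harder than $T$ for extended Frege, but such that any cut-free proof of $T^\sharp$ with extension yields a proof of $T$ without extension, at polynomial cost. We also show that cut-free substitution simulates the cut quasipolynomially. Hence, up to quasipolynomial simulations, Frege, cut-free extension and extended Frege either all coincide or form a strictly increasing chain. For proofs of bounded depth we obtain an unconditional exponential separation.
\end{abstract}

\section{Introduction}
\label{sec:intro}

A propositional proof can be short for two quite different reasons. It may use the \emph{cut rule}, and so prove a lemma once and apply it many times. Or it may give names to formulae too large to write down, by Tseitin's \emph{extension rule}~\cite{Tse68} or by the \emph{substitution rule}~\cite{CR79}. Frege systems contain the cut as modus ponens. Adding extension or substitution to them gives p-equivalent systems~\cite{CR79,KP89}, and whether the result, \emph{extended Frege} ($\EF$), is stronger than Frege is among the oldest open problems of proof complexity.

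Deep inference takes the two mechanisms apart. Its standard system $\SKS$~\cite{BT01} is p-equivalent to Frege~\cite{BG09} and has a complete cut-free fragment $\KS$. Stra\ss burger~\cite{Str12} defined the system $\eKS$ by adding to $\KS$, for each definition $e:=D$, the unfolding rules
\begin{equation}\label{eq:ext}
 \ext\,\frac{e}{D}\qquad\text{and}\qquad\ext\,\frac{\bar e}{\ol D}
\end{equation}
and the system $\sKS$ by adding substitution instead. These two systems are p-equivalent~\cite{Str12,NS15}, and with the cut restored both become p-equivalent to $\EF$.

This raises two questions. Does one of cut and extension subsume the other? And is the cut still needed once extension is available, or does $\eKS$ simulate $\EF$? Barrett, Guglielmi, Ralph and Stra\ss burger~\cite{BGRS25} take both questions as their starting point. Their response is a third mechanism, guarded substitution, with which a cut-free subatomic calculus simulates substitution Frege. The questions about the original systems are left open.

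There are good reasons to expect that $\eKS$ does simulate $\EF$. Without extension, cuts can be eliminated at quasipolynomial cost, provided that cocontraction is allowed~\cite{Jer09,BGGP16}. The method, due to Atserias, Galesi and Pudl\'ak~\cite{AGP02}, replaces negations by threshold formulae, and it adapts to monotone calculi whose extension axioms can be used in both directions~\cite{DD21}. Moreover, if $T(x_1,\dots,x_n)$ has a short $\EF$ proof, then
\begin{equation}\label{eq:glut}
 T\vee(x_1\wedge\bar x_1)\vee\dots\vee(x_n\wedge\bar x_n)
\end{equation}
has a short $\eKS$ proof, as we shall see. Only $n$ atomic cuts, at the very end, appear to be missing.

We show that these last cuts make all the difference:
\begin{quote}
\emph{If $\eKS$ or $\sKS$ simulates $\EF$, then Frege simulates $\EF$.}
\end{quote}
So the answer to the second question is negative, under the usual conjecture that $\EF$ is stronger than Frege. We do not prove that conjecture, and an assumption of this kind cannot be avoided: for quasipolynomial simulations, the implication above is an equivalence. The reason is our answer to the first question. Substitution derives cocontraction, and therefore subsumes the cut up to a quasipolynomial. The cut, on the other hand, subsumes cut-free extension only if Frege simulates $\EF$.

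The main step is an unconditional \emph{lifting theorem}. We transform a tautology $T$ into a tautology $T^\sharp$ on which extension is useless to a cut-free proof: any $\eKS$ proof of $T^\sharp$ can be converted, with polynomial growth, into a proof of $T$ that has neither extension nor cut. In particular, an exponential gap between Frege and $\EF$ would make cut elimination exponential in the presence of extension. For proofs of bounded depth, we prove that it is.

To see where the weakness lies, consider what a cut-free proof knows about a name $e$. It knows $e\vee\bar e$, and it can unfold by~\eqref{eq:ext}. It is never told that $e$ and $\bar e$ exclude each other. We are therefore free to interpret them by two overlapping formulae, as long as identities and unfoldings remain valid. From this point of view a name is a pair of \emph{monotone} circuits in the input literals. In $T^\sharp$, each variable of $T$ is stored in one of many slots. The slot in use is marked by a clique and the other slots by colourings. A small monotone circuit cannot tell these apart, so it has to guess the slots, and it guesses correctly for only a few variables. This allows us to interpret every name by a short disjunction of short conjunctions.

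Several ingredients are borrowed. The bound for cliques and colourings is that of Razborov~\cite{Raz85} and Alon and Boppana~\cite{AB87}. It has long been used in proof complexity through feasible interpolation, both in classical logic~\cite{Kra97} and in non-classical logics~\cite{Hru07,TJ26}. Those arguments extract a circuit from a proof, whereas we apply the bound to the circuits defined inside a proof and extract another proof. Hiding variables behind pointers is familiar from lifting in communication complexity~\cite{RM99,GGKS18}. Monotone bounds for circuits with undefined inputs are due to Ikenmeyer et al.~\cite{IKL19}, and our counting of paths in decision trees is in the style of H\aa stad's switching lemma~\cite{Has86}.

The remaining sections proceed in this order.
\begin{itemize}
\item Section~\ref{sec:systems} defines the proof systems and lists the published results that we use.
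\item Section~\ref{sec:upper} shows how much of the cut can be recovered by substitution.
\item Section~\ref{sec:lift} defines $T^\sharp$ and states the main theorems.
\item Section~\ref{sec:elim} eliminates extension from cut-free proofs of $T^\sharp$, in three phases.
\item Section~\ref{sec:missing} identifies what has to be added to $\sKS$ to reach $\EF$, and relates this to guarded substitutions.
\end{itemize}
Complete proofs are in the appendix.

\section{Cut-free systems with extension and substitution}
\label{sec:systems}

\subsection{Formulae and derivations}

\begin{definition}
A \emph{literal} is a variable $a$ or its negation $\bar a$. \emph{Formulae} are built from literals and the units $0,1$ by $\wedge$ and $\vee$. The negation $\ol A$ is defined by the De Morgan laws. The \emph{size} $|A|$ is the number of occurrences of literals and units in $A$. The \emph{depth} of $A$ is the largest number of blocks of equal connectives along a branch. An empty conjunction is $1$, an empty disjunction is $0$, and $[n]=\{1,\dots,n\}$.
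\end{definition}

\begin{definition}
With $\lambda$ ranging over literals, consider the following rules:
\[
\begin{array}{c@{\qquad}c@{\qquad}c}
\aid\,\dfrac{1}{\lambda\vee\bar\lambda}&
\awd\,\dfrac{0}{\lambda}&
\acd\,\dfrac{\lambda\vee\lambda}{\lambda}\\[2.5ex]
\aiu\,\dfrac{\lambda\wedge\bar\lambda}{0}&
\awu\,\dfrac{\lambda}{1}&
\acu\,\dfrac{\lambda}{\lambda\wedge\lambda}
\end{array}
\]
\[
\mathsf s\,\frac{A\wedge(B\vee C)}{(A\wedge B)\vee C}\qquad
\mathsf m\,\frac{(A\wedge B)\vee(C\wedge D)}{(A\vee C)\wedge(B\vee D)}
\]
They are called \emph{identity}, \emph{weakening} and \emph{contraction}; \emph{cut}, \emph{coweakening} and \emph{cocontraction}; \emph{switch} and \emph{medial}. The rule $=$ applies the congruence generated by associativity, commutativity, $A\wedge1=A$, $A\vee0=A$, $1\vee1=1$ and $0\wedge0=0$. We put
\begin{align*}
\KS&=\{\aid,\awd,\acd,\mathsf s,\mathsf m,=\},\\
\KSp&=\KS\cup\{\awu,\acu\},\qquad \SKS=\KSp\cup\{\aiu\}.
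\end{align*}
A \emph{derivation} $A\der B$ is a sequence of formulae from $A$ to $B$, its \emph{lines}, each obtained from the previous one by applying a rule to a subformula. Its size is the sum of the sizes of its lines, and its depth is the maximum of their depths. A \emph{proof} of $B$ is a derivation $1\der B$.
\end{definition}

Each of the six rules on literals has a \emph{generic} form, with an arbitrary formula in place of $\lambda$. It is derivable in polynomial size from the rule on literals together with $\mathsf s$, $\mathsf m$ and $=$~\cite{BT01,BG09}, and we use generic rules freely.

\subsection{Extension and substitution}

\begin{definition}
A proof in $\eKS$ comes with a list of \emph{definitions} $e_1:=D_1,\dots,e_m:=D_m$. The \emph{extension variables} $e_i$ are distinct, and $e_i$ occurs neither in $D_1,\dots,D_i$ nor in the conclusion. The proof may use the rules of $\KS$, and the rules~\eqref{eq:ext} for each definition. The definitions count towards its size.

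A \emph{substitution} $\sigma$ replaces each variable $a$ by a formula $\sigma a$, and $\bar a$ by $\ol{\sigma a}$. The system $\sKS$ is $\KS$ with the rule $\sub$, which passes from a whole line $A$ of a proof to $\sigma A$. The systems $\eSKS$ and $\sSKS$ are obtained from $\SKS$ in the same way.\footnote{There are also presentations without units. Their rules are derivable in ours, so our lower bounds apply to them too.}
\end{definition}

\subsection{Simulations}

We write $\size_\X(T)$ for the least size of a proof of $T$ in the system $\X$. We say that $\X$ \emph{simulates} $\Y$ if $\size_\X$ is bounded by a polynomial in $\size_\Y$, and that $\X$ \emph{qp-simulates} $\Y$ if it is bounded by a quasipolynomial $2^{(\log\size_\Y)^{O(1)}}$. If proofs in $\Y$ can be translated into $\X$ in polynomial time, then $\X$ \emph{p-simulates} $\Y$. The pigeonhole principle $\PHP_q$ is the formula
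\[
\bigvee_{b\in[q+1]}\,\bigwedge_{c\in[q]}\bar p_{b,c}\;\vee\bigvee_{b<b'}\,\bigvee_{c\in[q]}(p_{b,c}\wedge p_{b',c}).
\]

\begin{theorem}[Published results]\label{thm:known}
\leavevmode
\begin{enumerate}
\item Frege, $\SKS$ and $\KS\cup\{\aiu\}$ are p-equivalent~\cite{BG09}.
\item $\EF$, substitution Frege, $\eSKS$ and $\sSKS$ are p-equivalent~\cite{CR79,KP89,BG09,Str12}.
\item $\KS\cup\{\acu\}$ p-simulates $\KSp$~\cite{BGGP16,Das15}, and a Frege proof of size $s$ yields a $\KSp$ proof of size $s^{O(\log s)}$~\cite{Jer09,BGGP16}.
\item Frege proofs of $\PHP_q$ can be constructed in time polynomial in $q$~\cite{Bus87}. For every $\delta$ there is an $\varepsilon>0$ such that, for large $q$, Frege proofs of $\PHP_q$ of depth $\delta$ have size at least $2^{q^\varepsilon}$~\cite{PBI93,KPW95}.
\end{enumerate}
\end{theorem}

\section{From cuts to substitutions}
\label{sec:upper}

We prove upper bounds for $\sKS$ and lower bounds for $\eKS$. By the following result of~\cite{Str12}, each then holds for both systems.

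\begin{proposition}\label{prop:es}
$\eKS$ p-simulates $\sKS$.
\end{proposition}

Substituting $a\wedge a$ for $a$ performs a cocontraction on every occurrence of $a$ at once, and the unwanted side effects can be undone in $\KS$. This gives the next statement.

\begin{proposition}\label{prop:coc}
A step of $\acu$ in a proof can be replaced by polynomially many steps of $\sKS$. Hence $\sKS$ and $\eKS$ p-simulate $\KSp$ and qp-simulate Frege.
\end{proposition}

Cuts can be postponed to the end of a proof, as is done in~\cite{Jer09,BGGP16}. With substitution, one can also dispose of the cuts on extension variables.

\begin{proposition}\label{prop:glut}
An $\EF$ proof of $T(x_1,\dots,x_n)$ can be transformed in polynomial time into an $\sKS$ proof of~\eqref{eq:glut}. Hence, if Frege simulates (or qp-simulates) $\sKS$ or $\eKS$, then it simulates (or qp-simulates) $\EF$.
\end{proposition}

\section{Lifted tautologies}
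\label{sec:lift}

\subsection{Cliques and colourings}

Fix an integer $t\ge8$ and let $k=t^3+1$. Let $V$ be the union of disjoint sets $V_1,\dots,V_k$ of $t^7$ vertices each. Below, $uv$ ranges over the unordered pairs of distinct vertices, $b$ over $[k]$, and $c$ over $[k-1]$.

\begin{definition}
The \emph{gadget} has the variables $y_u$, $z_{u,c}$ and $g_{uv}$, and consists of the two formulae
\begin{align*}
\Clq&=\bigwedge_{b}\bigvee_{u\in V_b}y_u\;\wedge\;\bigwedge_{uv}(\bar y_u\vee\bar y_v\vee g_{uv}),\\
\Col&=\bigwedge_{u}\bigvee_{c}z_{u,c}\;\wedge\;\bigwedge_{uv,\,c}(\bar z_{u,c}\vee\bar z_{v,c}\vee\bar g_{uv}).
\end{align*}
A \emph{clique} is a set $K$ containing exactly one vertex from each $V_b$, and a \emph{colouring} is a map $P\colon V\to[k-1]$. The graph $G_K$ has as edges the pairs inside $K$, and the graph $G_P$ has as edges the pairs $uv$ with $P(u)\ne P(v)$.
\end{definition}

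The following is the outcome of the approximation method~\cite{Raz85,AB87}. Since we need it in this particular form, we include a proof, following~\cite{BS90}. Monotone circuits have binary $\wedge$ and $\vee$ gates and may use constants.

\begin{lemma}\label{lem:mono}
Let $f$ be a function on graphs on $V$, computed from the edge variables by a monotone circuit with at most $4^t$ gates. For uniformly random $K$ and $P$,
\[
\Pr[f(G_K)=1]\le(4/t)^t\quad\text{or}\quad\Pr[f(G_P)=0]\le1/t .
\]
\end{lemma}

\subsection{The lifting}

\begin{construction}\label{con:lift}
Let $x_1,\dots,x_n$ be the variables of a formula $T$, where we assume $n\ge1$, and put $t=(6n)^4$. A \emph{slot} is a pair $(j,i)\in[n]\times[t]$. Each slot has its own copy $\Clq_{j,i},\Col_{j,i}$ of the gadget, on fresh variables, and a fresh \emph{data variable} $d_{j,i}$. Define
\begin{align*}
x_j^\sharp&=\bigwedge_{i\in[t]}\ol{\Clq_{j,i}}\;\vee\bigvee_{i\in[t]}\bigl(\ol{\Col_{j,i}}\wedge d_{j,i}\bigr),\\
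\bar x_j^\sharp&=\bigwedge_{i\in[t]}\ol{\Clq_{j,i}}\;\vee\bigvee_{i\in[t]}\bigl(\ol{\Col_{j,i}}\wedge\bar d_{j,i}\bigr).
\end{align*}
The formula $T^\sharp$ is obtained from $T$ by replacing each occurrence of $x_j$ by $x_j^\sharp$, and each occurrence of $\bar x_j$ by $\bar x_j^\sharp$. It can be computed from $T$ in polynomial time.
\end{construction}

The formula $\bar x_j^\sharp$ is not the negation of $x_j^\sharp$. However, a slot that holds a clique cannot hold a colouring, so $x_j^\sharp\vee\bar x_j^\sharp$ is a tautology. With cuts, nothing more is needed.

\begin{proposition}\label{prop:easy}
A Frege (or $\EF$) proof of $T$ can be transformed in polynomial time into a Frege (or $\EF$) proof of~$T^\sharp$.
\end{proposition}

Without cuts the situation is very different.

\begin{theorem}[Lifting]\label{thm:lift}
If $T^\sharp$ has an $\eKS$ proof of size $s$, then $T$ has a $\KSp$ proof of size $s^{O(1)}$.
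\end{theorem}

The exponent is an absolute constant. The proof makes a random choice, so we claim a bound on size and not a deterministic polynomial-time translation. Our main result follows.

\begin{theorem}\label{thm:main}
Let $\X$ be $\eKS$ or $\sKS$.
\begin{enumerate}
\item $\X$ simulates $\EF$ if and only if $\KSp$ does. In particular, if $\X$ simulates $\EF$, then Frege simulates $\EF$.
\item $\X$ simulates Frege if and only if $\KSp$ does.
\item The following are equivalent:
\begin{enumerate}
\item $\X$ qp-simulates $\EF$;
\item Frege qp-simulates $\X$;
\item Frege qp-simulates $\EF$.
\end{enumerate}
\end{enumerate}
\end{theorem}

The conversion in Theorem~\ref{thm:lift} adds only a constant to the depth. Since lower bounds for bounded-depth Frege are known, this gives a separation that needs no hypothesis. The definitions in the proofs concerned may be nested arbitrarily deeply.

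\begin{theorem}\label{thm:depth}
The tautologies $\PHP_q^\sharp$ have Frege proofs of polynomial size, and $\eSKS$ proofs of polynomial size and constant depth. For every $\delta$ there is an $\varepsilon>0$ such that, for large $q$, their $\eKS$ proofs of depth $\delta$ have size at least $2^{q^\varepsilon}$.
\end{theorem}

\section{Elimination of extension}
\label{sec:elim}

Throughout this section, $\Phi$ is an $\eKS$ proof of $T^\sharp$ of size $s\le2^t$. Larger proofs will be dealt with by a truth table.

In the first phase we hide the variables of $T$ in randomly chosen slots. In the second we show that every variable of $\Phi$ is then governed by a shallow decision tree. In the third we replace the literals of $\Phi$ by small formulae over $x_1,\dots,x_n$.

\subsection{Evaluation on sets of literals}

\begin{definition}
An \emph{input variable} is a variable that is not an extension variable of $\Phi$. Let $\Gamma$ be a set of literals over input variables, which may contain both, one or neither of $a$ and $\bar a$. We define $\Gamma\models A$ as follows.
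\begin{itemize}
\item For a literal $\lambda$ over an input variable, $\Gamma\models\lambda$ iff $\lambda\in\Gamma$.
\item For a definition $e:=D$, we have $\Gamma\models e$ iff $\Gamma\models D$, and $\Gamma\models\bar e$ iff $\Gamma\models\ol D$.
\item Units and connectives have their usual meaning.
\end{itemize}
Two sets $\Gamma,\Gamma'$ \emph{clash} if $\lambda\in\Gamma$ and $\bar\lambda\in\Gamma'$ for some $\lambda$.
\end{definition}

For each literal $\lambda$, the predicate $\Gamma\models\lambda$ is computed from the membership bits of $\Gamma$ by a monotone circuit. It has one gate for each connective of the formulae $D_i$ and $\ol{D_i}$, and so at most $2s\le4^t$ gates. The next lemma is the argument of Karchmer and Wigderson~\cite{KW90}.

\begin{lemma}\label{lem:clash}
If $\Gamma\models A$ and $\Gamma'\models\ol A$, then $\Gamma$ and $\Gamma'$ clash.
\end{lemma}

\subsection{Phase I: Hiding the variables}

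With a clique $K$, a colouring $P$ and a graph $G$ on $V$ we associate the following sets of gadget literals:
\begin{align*}
\alpha(K)={}&\{y_u: u\in K\}\cup\{\bar y_u:u\notin K\}\\
 &\cup\{g_{uv}:uv\in G_K\},\\
\beta(P)={}&\{z_{u,c}:P(u)=c\}\cup\{\bar z_{u,c}:P(u)\ne c\}\\
 &\cup\{\bar g_{uv}:uv\notin G_P\},\\
\gamma(G)={}&\{y_u,\bar y_u:u\in V\}\cup\{g_{uv}:uv\in G\}.
\end{align*}
Then $\alpha(K)\models\Clq$ and $\beta(P)\models\Col$, and neither set clashes with itself. Moreover,
\begin{equation}\label{eq:gamma}
\begin{gathered}
\alpha(K)\subseteq\gamma(G_K),\\
\text{and $\gamma(G_P)$ does not clash with $\beta(P)$.}
\end{gathered}
\end{equation}

\begin{definition}
A \emph{term} $\xi$ is a set of literals over $x_1,\dots,x_n$ with no complementary pair. We also read it as a conjunction, and we write $\dom\xi$ for the set of those $j$ for which $\xi$ contains $x_j$ or $\bar x_j$. Let $w$ be the least integer with $(6n)^w\ge4s$. A term is \emph{narrow} if it has at most $w$ literals.
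\end{definition}

The number of narrow terms is at most
\begin{equation}\label{eq:count}
(2n+1)^w\le(6n)^w<24ns .
\end{equation}

\begin{construction}\label{con:gamma}
A \emph{seed} $\omega$ assigns a clique $K_{j,i}$ and a colouring $P_{j,i}$ to every slot. A \emph{pointer vector} is an element $r\in[t]^n$. For a term $\xi$, the set $\Gamma_\xi=\Gamma_\xi(\omega,r)$ consists of:
\begin{itemize}
\item in each slot $(j,i)$ with $i\ne r_j$, the literals $\beta(P_{j,i})$;
\item in each slot $(j,r_j)$, the literals $\alpha(K_{j,r_j})$, the literal $d_{j,r_j}$ unless $\bar x_j\in\xi$, and the literal $\bar d_{j,r_j}$ unless $x_j\in\xi$;
\item the positive literal of each input variable that does not occur in $T^\sharp$.
\end{itemize}
We say that $\xi$ \emph{settles} a variable $a$ if $\Gamma_\xi\not\models a$ or $\Gamma_\xi\not\models\bar a$.
\end{construction}

Thus the slot $(j,r_j)$ holds the value that $\xi$ gives to $x_j$, or both values if $\xi$ gives none. The other slots hold no data. By Lemma~\ref{lem:clash}, a term with $\dom\xi=[n]$ settles every variable. We need to do the same with narrow terms.

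\begin{example}
The natural way to read off $x_j$ is by the definition $e:=\bigvee_i(\Clq_{j,i}\wedge d_{j,i})$. To satisfy $\bar e$, a set must satisfy $\ol{\Clq_{j,i}}\vee\bar d_{j,i}$ in every slot $(j,i)$. This fails for $i\ne r_j$, because $\beta(P_{j,i})$ contains no literal over a variable $y_u$. So the empty term settles $e$. In Phase~III we will be able to treat $e$ as true, whatever the value of $x_j$.
\end{example}

\subsection{Phase II: Decision trees}

A \emph{decision tree} queries variables among $x_1,\dots,x_n$, none of them twice on a branch. We identify each node with the term formed by the answers that lead to it. The following lemma is the core of the argument.

\begin{lemma}\label{lem:switch}
There are a seed $\omega$ and a pointer vector $r$ such that, for every variable $a$ occurring in a line of $\Phi$, there is a decision tree of depth less than $w$ all of whose leaves settle~$a$.
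\end{lemma}

The idea is as follows. Suppose that $\xi$ does not settle $a$. For the indices $j\notin\dom\xi$, one at a time, we exchange the clique in slot $(j,r_j)$ for the graph of the colouring $P_{j,r_j}$, which plays no part in $\Gamma_\xi$. By Lemma~\ref{lem:mono}, the circuits for $a$ and $\bar a$ are unlikely to notice. If they never notice, then the markers no longer clash with those of any other pointer vector that agrees with $r$ on $\dom\xi$. Lemma~\ref{lem:clash} then forces a clash between data literals, and this allows us to predict one of the pointers $r_j$. In either case an unlikely event has occurred at some index $j$, and we query $x_j$. A long branch would require too many such events.

\subsection{Phase III: Replacing the literals}

Fix $\omega$ and $r$ as in Lemma~\ref{lem:switch}.

\begin{construction}\label{con:theta}
For a formula $A$, let $N(A)$ be the set of narrow terms $\xi$ with $\Gamma_\xi\not\models\ol A$. For a literal $\lambda$, put
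\[
\theta\lambda=\bigvee_{\xi\in N(\lambda)}\xi .
\]
The formula $\theta A$ is obtained from $A$ by replacing each occurrence of a literal $\lambda$ by $\theta\lambda$.
\end{construction}

By~\eqref{eq:count}, each $\theta\lambda$ has size polynomial in $s$. The map $\theta$ does not commute with negation: the formulae $\theta a$ and $\theta\bar a$ may be true together. It therefore does not preserve cuts, but it preserves everything else that we need.

\begin{lemma}\label{lem:der}
There are $\KSp$ derivations of size $s^{O(1)}$ of the following forms:
\begin{enumerate}
\item $1\der\theta a\vee\theta\bar a$, for each variable $a$ in a line of $\Phi$;
\item $\theta e\der\theta D$ and $\theta\bar e\der\theta\ol D$, for each definition $e:=D$;
\item $\theta(T^\sharp)\der T$.
\end{enumerate}
\end{lemma}

\subsection{Assembling the phases}

We apply $\theta$ to every line of $\Phi$. The first two items of Lemma~\ref{lem:der} repair the identity and extension steps, and the third leads from the last line to $T$. The result is the proof required by Theorem~\ref{thm:lift}.

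\begin{remark}
Theorem~\ref{thm:lift} remains true if $\eKS$ is enlarged by finitely many sound rule schemes written without negation, such as cocontraction, coweakening, distributivity or further linear rules. Indeed, $\theta$ maps instances of such a scheme to instances of it. The scheme itself has a fixed derivation in $\KSp$: expand its premise into disjunctive normal form, and derive the conclusion from each disjunct.
\end{remark}

\section{What is substitution missing?}
\label{sec:missing}

We close by comparing our result with the positive one of~\cite{BGRS25}. The guards of that paper allow a single derivation to be read under both values of a variable. This idea can be isolated in an ordinary rule, applied to whole lines:
\[
\sub_2\,\frac{A}{\sigma A\wedge\sigma'A}
\]
where $\sigma$ and $\sigma'$ are arbitrary substitutions.

\begin{proposition}\label{prop:two}
$\sKS\cup\{\sub_2\}$ is p-equivalent to $\EF$.
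\end{proposition}

The rule $\sub$ allows one instance of a line to be taken, and cocontraction allows two copies of that instance. By Theorem~\ref{thm:main}, these do not add up to two different instances, unless Frege simulates $\EF$. So a mechanism beyond ordinary substitution, such as guards, is needed to reach $\EF$ without cut, under the same proviso.

In the other direction, Theorem~\ref{thm:main} restates the comparison of Frege with $\EF$, up to quasipolynomials, as a question about cut elimination. A quasipolynomial procedure for eliminating cuts from $\eSKS$ would also eliminate extension from $\EF$ at quasipolynomial cost. We do not know whether the random choice in Lemma~\ref{lem:switch} can be made deterministically in polynomial time. If it can, then the first two items of Theorem~\ref{thm:main} hold for p-simulations as well.

\appendix

We write $S\{A\}$ for a formula with a distinguished occurrence of the subformula $A$. Induction on $S$, with one switch or one use of $=$ at each step, gives derivations
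\begin{equation}\label{eq:move}
S\{A\}\der S\{0\}\vee A\quad\text{and}\quad A\wedge S\{1\}\der S\{A\}.
\end{equation}
Two switches give
\begin{equation}\label{eq:dist}
(A\wedge B)\wedge(C\vee D)\der(A\wedge C)\vee(B\wedge D).
\end{equation}

\subsection{Proofs for Section~\ref{sec:upper}}

\begin{proof}[Proof of Proposition~\ref{prop:es}]
Let $\sigma_1,\dots,\sigma_m$ be the substitutions applied in the proof, in order. For each variable $a$ take fresh copies $a^0,\dots,a^{m-1}$, and put $a^m=a$. Write $A^i$ for $A$ with every variable $a$ replaced by $a^i$. Replace each line $A$ that comes after exactly $i$ substitution steps by $A^i$.

For $i=m,\dots,1$, in this order, add the definition $a^{i-1}:=(\sigma_ia)^i$ for each variable $a$ in the premise of the $i$th substitution step. This is a legal list of definitions. The $i$th substitution step can now be replaced by one $\ext$ step for each occurrence of a literal in its premise.
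\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:coc}]
In $\KS$ we have
\[
0=(0\wedge1)\vee(1\wedge0)\der(0\vee1)\wedge(1\vee0)=1,
\]
and therefore
\begin{align*}
\lambda\wedge\lambda=\lambda\wedge(0\vee\lambda)&\der\lambda\wedge(1\vee\lambda)\\
&\der(\lambda\wedge1)\vee\lambda=\lambda\vee\lambda\der\lambda .
\end{align*}
To pass from a line $S\{\lambda\}$ to $S\{\lambda\wedge\lambda\}$, apply the substitution that sends $\lambda$ to $\lambda\wedge\lambda$, and hence $\bar\lambda$ to $\bar\lambda\vee\bar\lambda$. Restore the other occurrences of $\lambda$ by the derivation above, and restore the occurrences of $\bar\lambda$ by contraction. The second assertion follows from Theorem~\ref{thm:known}(3) and Proposition~\ref{prop:es}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:glut}]
Let $e_i\leftrightarrow D_i$, for $i\in[m]$, be the extension axioms of the $\EF$ proof. By the deduction theorem and Theorem~\ref{thm:known}(1), we obtain a proof $\Psi$ in $\KS\cup\{\aiu\}$ of
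\[
T\vee E_1\vee\dots\vee E_m,\quad\text{where }E_i=(e_i\wedge\ol{D_i})\vee(\bar e_i\wedge D_i).
\]
Let $Z$ be the disjunction of the formulae $a\wedge\bar a$ for all variables $a$ of $\Psi$. Derive $1\vee Z$ by weakening, and run $\Psi$ in the left disjunct. At each cut, move $a\wedge\bar a$ out by~\eqref{eq:move} and contract it into $Z$. This is a $\KS$ proof of $T\vee E_1\vee\dots\vee E_m\vee Z$.

For any formula $D$, repeated use of~\eqref{eq:dist} turns $D\wedge\ol D$ into a disjunction of formulae $a\wedge\bar a$ with $a$ occurring in $D$. The units disappear, since $1\wedge0=0$.

Now, for $i=m,\dots,1$, substitute $D_i$ for $e_i$. At that stage $e_i$ occurs only in $E_i$ and in the disjunct $e_i\wedge\bar e_i$ of $Z$. These turn into three copies of $D_i\wedge\ol{D_i}$, which we decompose as above and contract into the rest of $Z$. Finally, substitute $1$ for the remaining variables that do not occur in $T$. The result is~\eqref{eq:glut}.

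For the second assertion, use Proposition~\ref{prop:es} and observe that Frege derives $T$ from~\eqref{eq:glut} in polynomial size.
\end{proof}

\subsection{Proofs for Section~\ref{sec:lift}}

\begin{proof}[Proof of Lemma~\ref{lem:mono}]
A \emph{sunflower} is a family of distinct sets any two of which have the same intersection, called the \emph{core}. By~\cite{ER60}, a family of more than $M=t!\,(t^2-1)^t$ sets of size at most $t$ contains a sunflower with $t^2$ members. Note that $M\le t^{3t}$. To \emph{pluck} such a sunflower is to replace its members by its core.

We assign to each node of the circuit a family of at most $M$ subsets of $V$, each of size at most $t$. The input $g_{uv}$ gets $\{\{u,v\}\}$, the constant $1$ gets $\{\emptyset\}$, and the constant $0$ gets the empty family. At an $\vee$ gate we take the union of the two families. At an $\wedge$ gate we take all unions of a member of one family with a member of the other, and \emph{discard} those of size greater than $t$. In both cases we then pluck until at most $M$ sets remain. Each gate discards at most $M^2$ sets and plucks at most $M^2$ times.

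\emph{Cliques.} Suppose that $K$ contains no discarded set. By induction over the circuit, if a node has value $1$ on $G_K$, then $K$ contains a member of its family. A set $U$ is contained in $K$ with probability at most $t^{-7|U|}$. So the supposition fails with probability at most
\[
4^t\cdot t^{6t}\cdot t^{-7(t+1)}\le(4/t)^t .
\]

\emph{Colourings.} Suppose that, for every plucked sunflower, if $P$ is injective on the core then it is injective on some member. By induction over the circuit, if $P$ is injective on a member of the family of a node, then the node has value $1$ on $G_P$.

Fix a plucked sunflower and condition on an injective colouring of its core. The events that $P$ is not injective on the various members are then independent, because the members are disjoint outside the core. Each has probability at most $\binom t2/(k-1)\le1/(2t)$. So the supposition fails with probability at most
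\[
4^t\cdot t^{6t}\cdot(2t)^{-t^2}\le(2t)^{6t-t^2}\le1/(2t).
\]

If the family of the output node is empty, the analysis of cliques gives the first alternative. Otherwise fix one of its members. The colouring $P$ fails to be injective on it with probability at most $1/(2t)$, so the analysis of colourings gives the second alternative.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:easy}]
Substitute $\bigvee_{u\in V_b}(y_u\wedge z_{u,c})$ for $p_{b,c}$ in a Frege proof of $\PHP_{k-1}$. From $\Clq\wedge\Col$ we can derive $\bigvee_cp_{b,c}$ for each $b$. We can also refute $p_{b,c}\wedge p_{b',c}$ for $b\ne b'$, since it yields $g_{uv}\wedge\bar g_{uv}$ for some $u\in V_b$ and $v\in V_{b'}$. This gives a Frege proof of $\Clq\to\ol\Col$ of size polynomial in $t$. Together with $d_{j,i}\vee\bar d_{j,i}$, it gives proofs of $\ol{x_j^\sharp}\to\bar x_j^\sharp$.

Given a proof of $T$, rename its extension variables, if any, away from the variables of $T^\sharp$, and substitute $x_j^\sharp$ for each $x_j$. The new conclusion differs from $T^\sharp$ only in having $\ol{x_j^\sharp}$ in place of $\bar x_j^\sharp$. It implies $T^\sharp$, by induction on the structure of $T$.
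\end{proof}

\subsection{Proofs for Section~\ref{sec:elim}}

\begin{proof}[Proof of Lemma~\ref{lem:clash}]
Unfolding all definitions does not affect the relation $\models$, so we may assume that $A$ contains only input variables. We use induction on $A$. It cannot be a unit, and if it is a literal we are done. If $A$ is $B\wedge C$, then $\Gamma$ satisfies both $B$ and $C$, while $\Gamma'$ satisfies one of $\ol B$ and $\ol C$, and the induction hypothesis applies. Disjunctions are symmetric.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:switch}]
Choose all the $K_{j,i}$, $P_{j,i}$ and $r_j$ independently and uniformly. Abbreviate $K_{j,r_j}$ by $K_j$ and $P_{j,r_j}$ by $P_j$. Conditional on $r$, all the cliques and colourings are still independent and uniform.

\medskip\noindent\emph{Hybrids.}
For a term $\xi$ and $0\le j\le n$, obtain $\Gamma^j_\xi=\Gamma^j_\xi(\omega,r)$ from $\Gamma_\xi$ by replacing $\alpha(K_h)$ with $\gamma(G_{P_h})$ in the slot $(h,r_h)$, for every $h\le j$ with $h\notin\dom\xi$. The data literals are left unchanged. Thus $\Gamma^0_\xi=\Gamma_\xi$.

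For a literal $\lambda$ and $j\notin\dom\xi$, define a function $f=f_{\lambda,\xi,j}$ on graphs as follows. We put $f(G)=1$ iff $\lambda$ is satisfied by the set obtained from $\Gamma^{j-1}_\xi$ by replacing $\alpha(K_j)$ with $\gamma(G)$ in the slot $(j,r_j)$. This function has three properties.
\begin{itemize}
\item It is computed by a monotone circuit with at most $4^t$ gates, namely the circuit for $\lambda$ with some inputs fixed.
\item It is determined by $r$ and by the cliques and colourings other than $K_j$ and $P_j,P_{j+1},\dots,P_n$.
\item If $\Gamma^{j-1}_\xi\models\lambda$, then $f(G_{K_j})=1$, by~\eqref{eq:gamma}. Moreover, $\Gamma^j_\xi\models\lambda$ iff $f(G_{P_j})=1$.
\end{itemize}
Call $f$ \emph{thin} if $\Pr_K[f(G_K)=1]\le(4/t)^t$ for a fresh uniform clique $K$.

\medskip\noindent\emph{Predictions.}
For a variable $a$ and a term $\xi$, let $R(a,\xi)$ be the set of pointer vectors $r'$ that agree with $r$ on $\dom\xi$ and for which $\Gamma^n_\xi(\omega,r')$ satisfies both $a$ and $\bar a$. If this set is non-empty, let $r^\circ(a,\xi)$ be its lexicographically first element. Both $R(a,\xi)$ and $r^\circ(a,\xi)$ are determined by $\omega$ and the restriction of $r$ to $\dom\xi$.

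\medskip\noindent\emph{Events.}
For $j\notin\dom\xi$, and with $f=f_{\lambda,\xi,j}$, define:
\begin{itemize}
\item $\Fluke(\lambda,\xi,j)$: $f$ is thin and $f(G_{K_j})=1$;
\item $\Miss(\lambda,\xi,j)$: $f$ is not thin and $f(G_{P_j})=0$;
\item $\Hit(a,\xi,j)$: $R(a,\xi)\ne\emptyset$ and $r_j=r^\circ(a,\xi)_j$.
\end{itemize}

\medskip\noindent\emph{Claim 1. If $\xi$ does not settle $a$, then there are $j\notin\dom\xi$ and $\lambda\in\{a,\bar a\}$ such that one of $\Fluke(\lambda,\xi,j)$, $\Miss(\lambda,\xi,j)$ and $\Hit(a,\xi,j)$ occurs.}

By assumption, $\Gamma^0_\xi$ satisfies both $a$ and $\bar a$. Suppose first that $\Gamma^n_\xi$ does not. Then $\Gamma^{j-1}_\xi\models\lambda$ and $\Gamma^j_\xi\not\models\lambda$ for some $j$ and some $\lambda\in\{a,\bar a\}$. Since the two sets differ, $j\notin\dom\xi$. For $f=f_{\lambda,\xi,j}$ we get $f(G_{K_j})=1$ and $f(G_{P_j})=0$. This is a fluke or a miss, according to whether $f$ is thin.

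Otherwise $r\in R(a,\xi)$, so $r^\circ=r^\circ(a,\xi)$ is defined. We have $\Gamma^n_\xi(\omega,r)\models a$ and $\Gamma^n_\xi(\omega,r^\circ)\models\bar a$. By Lemma~\ref{lem:clash} these two sets clash, necessarily on a variable of some slot $(j,i)$.

If $j\in\dom\xi$, then $r_j=r^\circ_j$. The two sets then have the same content in that slot, and it contains no complementary pair. Hence $j\notin\dom\xi$.

If $r_j\ne r^\circ_j$, then one of the two sets has exactly $\beta(P_{j,i})$ in the slot $(j,i)$. The other has either the same, or
\[
\gamma(G_{P_{j,i}})\cup\{d_{j,i},\bar d_{j,i}\}.
\]
By~\eqref{eq:gamma}, neither possibility gives a clash. Hence $r_j=r^\circ_j$, which is a hit. This proves Claim~1.

\medskip
A \emph{chain} for $a$ consists of terms $\emptyset=\xi_0\subset\xi_1\subset\dots\subset\xi_w$, where $\xi_l$ adds to $\xi_{l-1}$ one literal over a new variable $x_{j_l}$, together with a choice, for each $l\in[w]$, of one of the three events
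\[
\Miss(a,\xi_{l-1},j_l),\quad\Miss(\bar a,\xi_{l-1},j_l),\quad\Hit(a,\xi_{l-1},j_l).
\]
There are at most $(2n\cdot3)^w=(6n)^w$ chains for $a$. A chain \emph{occurs} if all of its $w$ chosen events occur.

\medskip\noindent\emph{Claim 2. A fixed chain occurs with probability at most $t^{-w/2}$.}

The indices $j_1,\dots,j_w$ are distinct. At least $w/2$ of the chosen events are hits, or at least $w/2$ are misses.

In the first case, reveal $\omega$ and then $r_{j_1},\dots,r_{j_w}$, in this order. A hit at step $l$ is decided when $r_{j_l}$ is revealed. Just before that, its prediction is already known and $r_{j_l}$ is still uniform, so its conditional probability is at most $1/t$.

In the second case, reveal $r$, then all of $\omega$ except $P_1,\dots,P_n$, and then $P_1,\dots,P_n$, in this order. A miss at step $l$ is decided when $P_{j_l}$ is revealed. Just before that, its function $f$ is already known and $P_{j_l}$ is still uniform. If $f$ is thin, the miss does not occur. If it is not thin, Lemma~\ref{lem:mono} bounds the conditional probability by $1/t$.

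In either case, multiplying the conditional probabilities proves Claim~2.

\medskip\noindent\emph{The union bound.}
At most $s$ variables occur in the lines of $\Phi$, and $t=(6n)^4$. So the probability that some chain occurs for one of them is at most
\[
s\,(6n)^w\,t^{-w/2}=s\,(6n)^{-w}\le1/4 .
\]
Since $f_{\lambda,\xi,j}$ is independent of $K_j$, each fluke has probability at most $(4/t)^t$. We now use~\eqref{eq:count}, together with $n^2\le t$, $s\le2^t$ and $t\ge6^4$. The probability that a fluke occurs for a literal over one of these variables and a narrow term is at most
\[
2s\cdot24ns\cdot n\cdot(4/t)^t\le48\,t\,(16/t)^t<1/4 .
\]
Fix $\omega$ and $r$ for which no such chain and no such fluke occurs.

\medskip\noindent\emph{The trees.}
Given $a$, we grow a tree from the empty term. Let $\xi$ be a node of depth less than $w$. If $\xi$ settles $a$, it is a leaf. Otherwise Claim~1 provides an index $j\notin\dom\xi$ at which a miss or a hit occurs, and we query $x_j$. If a node of depth $w$ were ever created, the path to it would give a chain that occurs. So the tree has depth less than $w$, and all its leaves settle $a$.
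\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:der}]
1) For a term $\xi$ and $j\notin\dom\xi$, cocontraction, identity and~\eqref{eq:dist} give
\[
\xi\der(\xi\wedge\xi)\wedge(x_j\vee\bar x_j)\der(\xi\wedge x_j)\vee(\xi\wedge\bar x_j).
\]
Applying this at each inner node of the tree for $a$, we derive from $1$ the disjunction of its leaves. The nodes are distinct narrow terms, so by~\eqref{eq:count} there are fewer than $24ns$ of them. Each leaf settles $a$, and therefore belongs to $N(a)$ or to $N(\bar a)$. The missing disjuncts of $\theta a\vee\theta\bar a$ are added by weakening.

2) By the definition of $N$, we have $N(0)=\emptyset$ and
\begin{align*}
N(A\wedge B)&=N(A)\cap N(B),\\
N(A\vee B)&=N(A)\cup N(B).
\end{align*}
For $\xi\in N(A)$ we construct a derivation $\xi\der\theta A$ by induction on $A$.
\begin{itemize}
\item If $A$ is a literal, then $\xi$ is a disjunct of $\theta A$, and we weaken.
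\item If $A$ is $1$, we coweaken. The case of $0$ does not arise.
\item If $A$ is a conjunction, we cocontract $\xi$ and derive both conjuncts.
\item If $A$ is a disjunction, we derive one disjunct and add the other by weakening.
\end{itemize}
This takes $O(|A|)$ generic steps on formulae of size polynomial in $s$ and $|A|$.

For a definition $e:=D$ we have $N(e)=N(D)$. So we can derive $\theta D$ from each disjunct of $\theta e$, and contract. If there is no disjunct, then $\theta e$ is $0$ and we weaken. The same applies to $\bar e$, because $N(\bar e)=N(\ol D)$.

3) It suffices to derive $\theta(x_j^\sharp)\der x_j$ and $\theta(\bar x_j^\sharp)\der\bar x_j$. We treat the first, as the second is symmetric.

Let $\Gamma$ be the set of gadget literals in $\Gamma_\xi$, which does not depend on $\xi$. If $C$ is a formula over gadget variables and $\Gamma\models C$, then there is a derivation $\theta\ol C\der0$. Indeed, for each literal $\lambda$ of $\ol C$ with $\bar\lambda\in\Gamma$, the formula $\theta\lambda$ is $0$. Coweaken the images of the other literals to $1$. What remains is a false formula without variables, and it is equal to $0$ under the rule $=$.

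Apply this to $\Clq_{j,r_j}$, and to $\Col_{j,i}$ for every $i\ne r_j$. After coweakening the conjuncts that stand next to the resulting units $0$, every disjunct of $\theta(x_j^\sharp)$ has disappeared except
\[
\theta\ol{\Col_{j,r_j}}\wedge\theta d_{j,r_j},
\]
from which we derive $\theta d_{j,r_j}$ by coweakening. By Construction~\ref{con:gamma}, the set $N(d_{j,r_j})$ consists of the narrow terms that contain $x_j$. Coweakening and contraction now yield $x_j$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lift}]
Note that $n\le|T|\le s$. Suppose first that $s\le2^t$, and apply $\theta$ to every line of the given proof. Steps of $\mathsf s$, $\mathsf m$ and $=$ remain steps of the same rules. Steps of $\awd$ and $\acd$ become generic weakenings and contractions. Steps of $\aid$ and $\ext$ are replaced by the derivations in items 1) and 2) of Lemma~\ref{lem:der}, placed in the appropriate context. We obtain a $\KSp$ proof of $\theta(T^\sharp)$, to which we append the derivation in item 3). There are at most $s+1$ pieces, each of size $s^{O(1)}$.

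Now suppose that $s>2^t$, so that $s>2^n$. The formula $T$ is a tautology. Indeed, fix any $\omega$ and $r$ and any term $\xi$ with $\dom\xi=[n]$. The set $\Gamma_\xi$ extends to a truth assignment, under which $x_j^\sharp$ and $\bar x_j^\sharp$ are false whenever $x_j$ and $\bar x_j$, respectively, are false under $\xi$. As $T^\sharp$ is true under this assignment, $T$ is true under $\xi$.

Derive the disjunction of all $2^n$ such terms, as in item 1) of Lemma~\ref{lem:der}. Derive $T$ from each of them by induction on $T$, as in item 2), using coweakening at the literals. Then contract. The size is polynomial in $2^n|T|\le s^2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\Y$ be Frege or $\EF$. By Theorem~\ref{thm:lift} and Propositions~\ref{prop:es} and~\ref{prop:easy},
\begin{align*}
\size_{\KSp}(T)&\le\size_\X(T^\sharp)^{O(1)},\\
\size_\Y(T^\sharp)&\le\size_\Y(T)^{O(1)}.
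\end{align*}
So if $\X$ simulates or qp-simulates $\Y$, then so does $\KSp$. The converse holds by Proposition~\ref{prop:coc}. Since Frege p-simulates $\KSp$, this proves 1), 2), and the implication from a) to c) in~3).

Assume c). Then a) holds because $\X$ qp-simulates Frege, and b) holds because $\EF$ p-simulates $\X$, by Theorem~\ref{thm:known}(2). Finally, b) implies c) by Proposition~\ref{prop:glut}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:depth}]
The Frege proofs come from Theorem~\ref{thm:known}(4) and Proposition~\ref{prop:easy}.

To obtain the $\eSKS$ proofs, name every compound subformula of the Frege proof by an extension variable, defined in terms of the names of its immediate subformulae. For each definition $e:=D$, identity and $\ext$ give $(\bar e\vee D)\wedge(e\vee\ol D)$. We maintain the conjunction of all these formulae and of the names of the Frege lines treated so far. The name of the next line follows from boundedly many of the conjuncts. We copy these by cocontraction and apply an $\SKS$ derivation of bounded size, which exists because $\SKS$ is implicationally complete~\cite{BG09}. At the end we coweaken everything but the name of $\PHP_q^\sharp$, and unfold it. The depth is bounded, because the depth of $\PHP_q^\sharp$ is.

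For the lower bound, take an $\eKS$ proof of depth $\delta$ and size $s$. As $t\ge q$, we may assume $s\le2^t$, so that $\theta$ is available. The image under $\theta$ of each line has depth at most $\delta+2$. We claim that the implication between the images of two consecutive lines has a Frege proof of size $s^{O(1)}$ and depth $\delta+O(1)$.
\begin{itemize}
\item For $\mathsf s$, $\mathsf m$, $\awd$ and $\acd$, the implication between the rewritten subformulae is an instance of a fixed tautology.
\item For $\aid$, prove $\xi\to\theta a\vee\theta\bar a$ for each node $\xi$ of the decision tree, from the leaves to the root.
\item For an $\ext$ step from $\lambda$ to $D$, prove $\xi\to\theta A$ for all subformulae $A$ of $D$ and all $\xi\in N(A)$, as in Lemma~\ref{lem:der}. Here $D$ occurs in a line, so it has depth at most $\delta$.
\item For $=$, bring both sides to canonical form by removing units and sorting~\cite{BG09}. This takes polynomially many elementary steps, none of which increases the depth.
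\end{itemize}
Each implication is carried through its context by induction on the context, which adds only a constant to the depth. This proves the claim. The argument for Lemma~\ref{lem:der}(3) likewise proves $\theta(\PHP_q^\sharp)\to\PHP_q$ in polynomial size and constant depth.

By modus ponens, $\PHP_q$ has a Frege proof of size $s^{O(1)}$ and depth $\delta+O(1)$. The bound now follows from Theorem~\ref{thm:known}(4).
\end{proof}

\subsection{Proof for Section~\ref{sec:missing}}

\begin{proof}[Proof of Proposition~\ref{prop:two}]
Substitution Frege simulates a $\sub_2$ step by two substitutions and a conjunction, so $\EF$ p-simulates the system.

Conversely, let $Z_j=\bigvee_{h\le j}(x_h\wedge\bar x_h)$. Proposition~\ref{prop:glut} turns an $\EF$ proof of $T$ into an $\sKS$ proof of $T\vee Z_n$. It suffices to continue a proof of $T\vee Z_j$ to a proof of $T\vee Z_{j-1}$, by a number of steps and with line sizes polynomial in $|T|$.

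If $x_j$ occurs in $T$ with only one polarity, substitute the unit that turns these occurrences into $0$, and restore them by weakening.

Otherwise, let $T_1$ and $T_0$ be obtained from $T$ by substituting $1$ and $0$ for $x_j$. The rule $\sub_2$ gives
\[
(T_1\vee Z_{j-1})\wedge(T_0\vee Z_{j-1}),
\]
and two switches and a contraction give $(T_1\wedge T_0)\vee Z_{j-1}$. By identity and~\eqref{eq:dist}, we pass from $T_1\wedge T_0$ to
\[
(x_j\wedge T_1)\vee(\bar x_j\wedge T_0).
\]
In the left disjunct, use Proposition~\ref{prop:coc} to make one copy of $x_j$ for each of its positive occurrences in $T$. Move the copies into place by~\eqref{eq:move}, and restore the occurrences of $\bar x_j$ by weakening. This yields $T$. The right disjunct yields $T$ in the same way, and a contraction completes the step.
\end{proof}

\end{document}
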